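\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\def\na{\nabla}
\def\HH{\mathcal H}
\def\CS{\mathcal S}
\def\GB{\mathcal G}
\def\WW{\mathcal W}
\def\PP{\mathcal P}
\def\EE{\mathcal E}
\def\sC{{}^{*}C}

\title{The zeroth law in general scalar-tensor theories at arbitrary coupling
and its violation in cubic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the surface gravity $\kappa$ of a Killing horizon with compact sections,
assuming neither a perturbative expansion nor weak coupling. The four-dimensional
Lagrangian may depend nonlinearly on a stationary scalar field, its first and second
derivatives, the Ricci scalar and the quadratic curvature invariants. Two
projections of the field equation give an explicit pointwise criterion for
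$D_A\kappa=0$. For smooth fields it proves the zeroth law in dynamical
Chern--Simons gravity and with arbitrary scalar couplings to the squared Weyl
tensor. For analytic horizons it proves the law in every regular Horndeski or
degenerate higher-order theory with $G_4(\phi,0)\neq0$, and in scalar-Gauss-Bonnet
gravity with any coupling function. The result does not extend to cubic curvature
invariants. We give an exact vacuum solution of a cubic theory whose horizon is a
round sphere with Wald entropy $A/4$ and
$\kappa=\kappa_0+\kappa_1\cos\vartheta$. A second counterexample solves
six-dimensional Einstein-Gauss-Bonnet gravity. These solutions answer a recent
question of Ghosh and Sarkar.
\end{abstract}

\section{Introduction}

General relativity (GR) is expected to receive corrections where gravity is strong,
and black holes are the natural place to look for them. One test of a modified
theory is whether its black holes remain thermodynamic objects. The first
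requirement is that a stationary black hole have a single temperature, so that the
surface gravity $\kappa$ is constant on a Killing horizon. In GR this zeroth law
follows from Einstein's equation and the dominant energy condition \cite{BCH}. The
proof uses the field equation, and so it has to be redone for each new theory.

Scalar-tensor (ST) theories are the simplest modifications of GR. Dey, Bhattacharya
and Majhi \cite{DBM} considered the Lagrangian
$\phi R-\omega(\phi)(\na\phi)^2/\phi-V(\phi)$. They obtained a thermodynamic
identity on a generic null surface and proved the zeroth law in the Jordan and
Einstein frames, with $\phi$ only required to be Lie transported along the Killing
field. The present paper is concerned with the second result. Many ST theories of
current interest have no Einstein frame. They include the Horndeski theories
\cite{Horndeski}, the degenerate higher-order (DHOST) theories \cite{DHOST}, and
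scalar-Gauss-Bonnet and dynamical Chern--Simons gravity \cite{JP,Weinberg}. Order by
order around GR, the zeroth law is known for Lovelock gravity \cite{GS20}, for
Horndeski gravity \cite{SJ,PB} and for general effective field theories
\cite{BBDK,Davies}. Reall \cite{Reall} proved it for exact solutions of Horndeski
theories that are weakly coupled on the horizon.

Much less is known at strong coupling. Ghosh and Sarkar \cite{GS26} recently showed
that in quadratic gravity the null-null field equation makes $\kappa^2$ harmonic,
which proves the zeroth law exactly. They also treated the model
$R+\lambda RR_{ab}R^{ab}$. In Lovelock and Horndeski theories, however, the
null-null equation is empty. One is left with an equation $M^{AB}D_B\kappa=0$ whose
matrix may degenerate \cite{SB,Reall}. It was asked in \cite{GS26} whether a
degenerate branch can support a regular stationary solution with $D_A\kappa\neq0$,
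or whether the other field equations always restore equilibrium.

We address both the general ST theory and this question. We compute the null-null
and mixed projections of the field equation for one class of Lagrangians that
contains all the ST theories named above. The null-null projection is a steady heat
equation for $\kappa^2$, and it gives $D_A\kappa=0$ wherever the conductivity is
non-zero. Where the conductivity vanishes, the same equation removes all the
Chern--Simons terms from one component of the mixed projection. What remains is
$M^{AB}D_A\kappa D_B\kappa=0$, with an explicit matrix $M^{AB}$. Under mild
conditions this matrix is definite at a maximum of $\phi$, or of the Gauss-Bonnet
coupling, however large the couplings are. A compact section always contains such a
point, so on an analytic horizon the weak coupling assumption can be dropped. We
then construct exact solutions with $D_A\kappa\neq0$. They show that the
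perturbative theorems \cite{GS20,BBDK,Davies} cannot be extended to all exact
solutions.

The paper is arranged as follows. Sec.~\ref{sec:action} introduces the action and
Sec.~\ref{sec:proj} gives the two projections. The zeroth law is proved in
Sec.~\ref{sec:zeroth} (Results 1 and 2), and the counterexamples are given in
Sec.~\ref{sec:counter} (Results 3 and 4). Three appendices contain the longer
calculations.

We use the signature $(-,+,+,+)$, units with $c=G=1$, and the conventions
$[\na_a,\na_b]v_c=R_{abc}{}^dv_d$, $R_{ab}=R_{acb}{}^c$. Spacetime is oriented, and
four-dimensional unless stated otherwise. Indices $a,b,\dots$ refer to spacetime and
$A,B,\dots$ to a section of the horizon. An index $\chi$ or $k$ denotes contraction
with that vector. We write $\phi_a=\na_a\phi$ and $\phi_{ab}=\na_a\na_b\phi$. All
fields are smooth.

\section{Action and equations of motion}\label{sec:action}

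Let $\Phi$ be the matrix $\phi^a{}_b$. The polynomial scalars built from $g^{ab}$,
$\phi_a$ and $\phi_{ab}$ are generated by
\begin{equation}
I_n=\operatorname{tr}\Phi^n,\qquad J_n=\phi_a(\Phi^n)^a{}_b\,\phi^b ,
\end{equation}
and we put $X=-J_0/2$. Apart from $R^2$, the quadratic curvature invariants are
\begin{equation}
\GB=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd},\qquad
\WW=C_{abcd}C^{abcd},\qquad \PP=\sC_{abcd}C^{abcd},
\end{equation}
where $C_{abcd}$ is the Weyl tensor and
$\sC_{abcd}=\frac12\epsilon_{ab}{}^{ef}C_{efcd}$. We consider the action
\begin{equation}
\mathcal A=\frac1{16\pi}\int d^4x\sqrt{-g}\,
\Big[F(\phi,I_n,J_n,R,\GB,\WW,\PP)+G_5(\phi,X)\,G^{ab}\phi_{ab}\Big]
+\mathcal A^{(m)} .\label{action}
\end{equation}
Here $F$ has finitely many arguments. The functions $F$ and $G_5$ are arbitrary but
\emph{regular}, meaning smooth near the values their arguments take on the horizon.
Horndeski theories and the quadratic and cubic DHOST theories have
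$F=G_4(\phi,X)R+F_0(\phi,I_n,J_n)$. We define
\begin{equation}
\mu=\frac{\partial F}{\partial R},\quad f=\frac{\partial F}{\partial\GB},\quad
\sigma=\frac{\partial F}{\partial\WW},\quad\theta=\frac{\partial F}{\partial\PP},
\quad Z^a=\frac{\partial F}{\partial\phi_a},\quad
Y^{ab}=\frac{\partial F}{\partial\phi_{ab}} ,
\end{equation}
and regard these as fields on spacetime.

The metric equation is $E_{ab}=8\pi T^{(m)}_{ab}$, normalised so that
$E_{ab}=G_{ab}$ in GR. The scalar equation will not be needed. Terms proportional to
$g_{ab}$ drop out of our projections, and $\simeq$ denotes equality up to such
terms. A Lagrangian $L(g_{ab},R_{abcd})$ with
$P^{abcd}=\partial L/\partial R_{abcd}$ has \cite{IW}
\begin{equation}
E_{ab}\simeq\EE_{ab}[P]\equiv P_{(a}{}^{cde}R_{b)cde}+2\na^c\na^dP_{(a|c|b)d}\,.
\label{EP}
\end{equation}
By the chain rule, the action \eqref{action} therefore gives
\begin{align}
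E_{ab}&\simeq E^{(\phi)}_{ab}+E^{(5)}_{ab}
+\EE_{ab}\big[2fH+2\sigma C+2\theta\,\sC\big],\label{Etot}\\
E^{(\phi)}_{ab}&=\mu R_{ab}-\na_a\na_b\mu
+\tfrac12Z_{(a}\phi_{b)}-\phi_{(a}\na^cY_{b)c}+\tfrac12\na_c(Y_{ab}\phi^c).
\label{Ephi}
\end{align}
Here $E^{(5)}_{ab}$ comes from the $G_5$ term, and
\begin{equation}
H_{abcd}=R_{abcd}-2g_{a[c}R_{d]b}+2g_{b[c}R_{d]a}+R\,g_{a[c}g_{d]b}
\end{equation}
is divergence-free. The tensors $E^{(\phi)}_{ab}$ and $E^{(5)}_{ab}$ are treated in
Appendix~\ref{appB}.

\section{Covariant projections of the field equation on a Killing horizon}
\label{sec:proj}

\subsection{Geometry of the horizon}

Let $\HH\cong\mathbb R\times\CS$ be a Killing horizon generated by the
future-directed Killing field $\chi^a$. The spacelike section $\CS$ is closed and
connected, with metric $q_{AB}$, derivative $D_A$ and Laplacian $\Delta$. A field is
called stationary if its Lie derivative along $\chi^a$ vanishes. As in \cite{DBM},
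we take $\phi$ to be stationary.

Let $e_A$ be a coordinate basis on $\CS$ and let $k^a$ be the null normal with
$k\cdot\chi=-1$. Both are Lie transported along $\chi^a$. On $\HH$ we have
$g^{ab}=q^{ab}-\chi^ak^b-k^a\chi^b$. The expansion and shear vanish, so the
connection along $\HH$ is \cite{GJ}
\begin{equation}
\begin{aligned}
\na_\chi\chi&=\kappa\chi, & \na_\chi e_A&=\omega_A\chi, &
\na_\chi k&=-\kappa k+\omega^Ae_A,\\
\na_A\chi&=\omega_A\chi, & \na_Ae_B&=\Gamma^C_{AB}e_C+b_{AB}\chi, &
\na_Ak&=-\omega_Ak+b_A{}^Be_B .
\end{aligned}\label{conn}
\end{equation}
These relations define $\kappa$, $\omega_A$ and the symmetric tensor $b_{AB}$. All
three are constant along the generators. The zeroth law is thus the vanishing of
\begin{equation}
p_A\equiv-D_A\kappa .
\end{equation}
We also use the area form $\epsilon_{AB}=\epsilon_{\chi kAB}$ and write
$\tilde p_A=\epsilon_A{}^Bp_B$. Applying $[\na_\chi,\na_A]$ to $\chi$ and to $e_B$
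gives
\begin{equation}
\begin{gathered}
R_{\chi A\chi B}=R_{\chi ABC}=R_{\chi\chi}=0,\qquad
R_{\chi k\chi A}=R_{\chi A}=p_A,\\
R_{\chi AkB}=D_A\omega_B+\omega_A\omega_B-\kappa b_{AB}.
\end{gathered}\label{curv}
\end{equation}
For any stationary scalar $\tau$, with $\tau_a=\na_a\tau$ and
$\tau_{ab}=\na_a\na_b\tau$, Eq.~\eqref{conn} gives
\begin{equation}
\tau^a=(D^A\tau)e_A^a-\tau_k\chi^a,\quad \tau_{\chi\chi}=\tau_{\chi A}=0,\quad
\tau_{\chi k}=\kappa\tau_k-\omega\cdot D\tau,\quad \tau_{AB}=D_AD_B\tau .
\label{scal}
\end{equation}

\subsection{The null-null projection}

Let $P_{abcd}$ be any stationary tensor with the symmetries of the Riemann tensor,
and set
\begin{equation}
w_A=P_{\chi k\chi A},\qquad \Pi_{AB}=P_{\chi A\chi B}.
\end{equation}
In Appendix~\ref{appA} we show that, in any dimension,
\begin{equation}
\EE_{\chi\chi}[P]=D_A\Big[4\kappa w^A+2(D_B-2\omega_B)\Pi^{AB}\Big].
\label{master}
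\end{equation}
A divergence is to be expected here from the Noether charge construction \cite{IW}.
What we need is its explicit form.

By \eqref{curv}, $\Pi_{AB}$ vanishes for each of $H$, $C$ and $\sC$, and $w_A$
equals $0$, $p_A/2$ and $\tilde p_A/2$ respectively. The first two terms of
\eqref{Etot} have no $\chi\chi$ component (Appendix~\ref{appB}). Hence
\begin{equation}
E_{\chi\chi}=-2D_A\Big[(\sigma q^{AB}+\theta\epsilon^{AB})D_B\kappa^2\Big].
\label{heat}
\end{equation}
This is the operator of steady heat conduction, with conductivity $\sigma$ and Hall
conductivity $\theta$. For $\theta=0$, and $\sigma$ constant or proportional to $R$,
it reduces to the two formulas of \cite{GS26}.

\subsection{The mixed projection}

By \eqref{scal}, $\Phi\chi=\nu\chi$ on $\HH$, with $\nu=-\phi_{\chi k}$. Define
\begin{equation}
\beta=-\frac12\sum_{n\ge2}n(n-1)\,\nu^{n-2}\frac{\partial F}{\partial I_n}
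\end{equation}
and the symmetric matrix
\begin{equation}
\begin{split}
M_{AB}={}&\mu\,q_{AB}+4\big(D_AD_Bf-q_{AB}\Delta f\big)+\beta\,D_A\phi D_B\phi\\
&-D_{(A}G_5\,D_{B)}\phi+\tfrac12q_{AB}\,DG_5\cdot D\phi .
\end{split}\label{M}
\end{equation}
Appendices~\ref{appB} and \ref{appC} show that, on any open subset of $\CS$ where
$\sigma=0$,
\begin{equation}
E_{\chi A}=M_{AB}\,p^B+N_A .\label{mixed}
\end{equation}
The Chern--Simons term $N_A$ vanishes if $\theta$ is constant on $\CS$. Otherwise it
contains second derivatives of $\kappa$, so \eqref{mixed} is not algebraic in $p_A$.
Its component along $p_A$ is nevertheless simple:
\begin{equation}
p^AN_A=2D_A(jp^A)+4j\,\omega\cdot p,\qquad j\equiv\tilde p^AD_A\theta .
\label{pN}
\end{equation}

There is an independent check of \eqref{M}. For the quintic Horndeski Lagrangian
with $G_5=G_5(X)$ one has $F=-\frac16G_{5X}(I_1^3-3I_1I_2+2I_3)$ and
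$\beta=-\frac12G_{5X}\Delta\phi$. The last three terms of \eqref{M} then add up to
$-XG_{5X}(D_AD_B\phi-q_{AB}\Delta\phi)$. For $G_5=-4\ln|X|$ this is the
Gauss-Bonnet term with $f=\phi$, as the known equivalence of the two Lagrangians
\cite{KYY} requires.

\section{Study of the zeroth law}\label{sec:zeroth}

The zeroth law holds in any theory if the horizon has a regular bifurcation surface,
or if the spacetime is static or circular \cite{RW}. We assume none of these, and we
do not assume $\kappa\neq0$. Besides the setting of Sec.~\ref{sec:proj}, we use the
following two assumptions.
\begin{itemize}
\item[(E)] The matter obeys the null dominant energy condition, as in \cite{DBM}. On
$\HH$, the vector $-T^{(m)a}{}_b\chi^b$ is future-directed causal or zero.
\item[(P)] On $\CS$, the couplings $\sigma$ and $\theta$ are smooth functions of a
single smooth function $\psi$.
\end{itemize}
Condition (P) holds if either coupling is constant, since $\psi$ can then be taken
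to be the other one. In particular it holds whenever $F$ is independent of $\PP$ or
of $\WW$. It also holds if both couplings depend on $\phi$ alone.

By \eqref{heat}, $T^{(m)}_{\chi\chi}$ integrates to zero over $\CS$. It is
non-negative, and so it vanishes. The vector in (E) is then causal and orthogonal to
$\chi^a$, hence parallel to it. Therefore
\begin{equation}
E_{\chi\chi}=0,\qquad E_{\chi A}=0 .\label{noflux}
\end{equation}
The first of these needs only the null energy condition.

\subsection{Points where the conductivity is non-zero}

For $\sigma\propto R$ and $\theta=0$, Ref.~\cite{GS26} integrates over the nodal
domains of $\sigma$. We use a smoothed version of that argument, which also handles
the Hall term. Put $u=\kappa^2$ and $\eta=\tanh(\sigma/\delta)$ with $\delta>0$.
Multiplying $E_{\chi\chi}=0$ by $\eta u$ and integrating by parts gives
\begin{equation}
\int_\CS\eta\sigma|Du|^2
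+\int_\CS\frac{\sigma}{\delta}\operatorname{sech}^2\!\Big(\frac\sigma\delta\Big)\,
u\,D\sigma\cdot Du=\int_\CS\eta\,u\,\epsilon^{AB}D_A\theta D_Bu .
\end{equation}
By (P), $\eta\,d\theta=d\Theta$ for some function $\Theta(\psi)$. The right hand
side is then $\frac12\int d\Theta\wedge d(u^2)=0$. The second integrand on the left
is bounded uniformly in $\delta$ and tends to zero pointwise as $\delta\to0$.
Dominated convergence gives
\begin{equation}
\int_\CS|\sigma|\,|D\kappa^2|^2=0 .
\end{equation}
Thus $\kappa^2$ is locally constant on $\{\sigma\neq0\}$, and by continuity so is
$\kappa$. It follows that $p_A=0$ on the closure of this set, whatever the sign of
$\sigma$.

This step holds in any dimension if $\GB,\WW,\PP$ are replaced by
$Q_1=R_{ab}R^{ab}$ and $Q_2=R_{abcd}R^{abcd}$. Eq.~\eqref{master} then gives
\eqref{heat} with $\theta=0$ and
$2\sigma=\partial F/\partial Q_1+4\,\partial F/\partial Q_2$.

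\subsection{Points where the conductivity vanishes}

Any remaining point $x$ has a neighbourhood on which $\sigma=0$. There
Eq.~\eqref{heat} reads
\begin{equation}
0=E_{\chi\chi}=4\kappa j .
\end{equation}
Suppose that $p_A(x)\neq0$. Then $\kappa\neq0$ on a dense subset of a neighbourhood
of $x$, so $j$ vanishes identically near $x$. By \eqref{pN} we have $p^AN_A=0$.
Eqs.~\eqref{mixed} and \eqref{noflux} now give
\begin{equation}
M_{AB}\,p^Ap^B=0\quad\text{at }x ,
\end{equation}
which is impossible if $M_{AB}(x)$ is definite. If $\theta$ is constant we have the
stronger equation $M_{AB}p^B=0$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Consider a solution of the metric equation
of \eqref{action}, with a Killing horizon with closed connected sections and a
stationary scalar field. Assume (E) and (P). Then $D_A\kappa=0$ at every point where
$\sigma\neq0$ or the matrix \eqref{M} is definite. If $\theta$ is constant on $\CS$,
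``definite'' may be replaced by ``invertible''. If such points are dense, $\kappa$
is constant.}

\subsection{Constancy over the whole horizon}

Consider first the Lagrangians
\begin{equation}
L=F_1(\phi,X,\Box\phi,R)+\sigma(\phi)\,\WW+\theta(\phi)\,\PP ,\label{smoothclass}
\end{equation}
for which $M_{AB}=\mu q_{AB}$. By Result 1 the zeroth law holds for every smooth
solution, unless $\mu$ and $\sigma$ vanish together on an open subset of $\CS$. This
contains the theorem of \cite{DBM}, where $\mu=\phi$. It also covers dynamical
Chern--Simons gravity, where $\mu=1$, with no restriction on the coupling.

In the other theories $M_{AB}$ may degenerate when the gradients of $\phi$ or $f$
are large. However, $f$ attains its maximum on the compact surface $\CS$. At a
maximum, the eigenvalues $h_1,h_2$ of $D_AD_Bf$ are non-positive. Since $\CS$ is
two-dimensional, $D_AD_Bf-q_{AB}\Delta f$ has the eigenvalues $-h_2,-h_1$, and so
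\begin{equation}
D_AD_Bf-q_{AB}\Delta f\ge0\quad\text{at a maximum of }f .
\end{equation}
The last three terms of \eqref{M} vanish where $D_A\phi=0$. Their sum is
non-negative if $\beta\ge0$ and $G_5=0$. In either case $M_{AB}\ge\mu q_{AB}$ at the
maximum. Definiteness is an open condition, so Result 1 applies on a whole
neighbourhood of that point. An analytic function on a connected surface that is
constant on an open set is constant everywhere. This gives our second result.

\medskip\noindent\textbf{Result 2.} \emph{In the setting of Result 1, suppose that
one of the following holds:
\begin{itemize}
\item[(i)] $\sigma\neq0$ at some point of $\CS$;
\item[(ii)] $f$ is constant on $\CS$, and $\mu\neq0$ at some critical point of
$\phi|_\CS$;
\item[(iii)] $f|_\CS$ has a maximum at a point where $\mu>0$ and $D_A\phi=0$;
\item[(iv)] $G_5=0$, and $f|_\CS$ has a maximum at a point where $\mu>0$ and
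$\beta\ge0$.
\end{itemize}
Then $\kappa$ is constant on a non-empty open subset of $\CS$. If $\kappa$ is real
analytic on $\CS$, it is constant on $\HH$.}
\medskip

None of these conditions bounds the size of a coupling. Since $\phi|_\CS$ always has
a maximum and a minimum, they can usually be checked from the Lagrangian alone. On
analytic horizons the zeroth law therefore holds in the following theories.
\begin{itemize}
\item Every regular Horndeski, quadratic DHOST or cubic DHOST theory with
$G_4(\phi,0)\neq0$. On the horizon $X=-\frac12|D\phi|^2$, so $\mu=G_4(\phi,0)$ at a
critical point and (ii) applies.
\item The same theories with $G_4(\phi,0)>0$ and an added term $f(\phi)\GB$ with $f$
monotone. Here (iii) applies at the maximum or the minimum of $\phi$.
\item The theory $R+X-V(\phi)+a(\phi)X^2+f(\phi)\GB+\theta(\phi)\PP$ with arbitrary
coupling functions, by (iv). Up to field redefinitions, this is the general
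four-derivative effective action of a metric and a scalar \cite{Weinberg}.
\item Every theory $F(\phi,X,R,\GB,\WW)$ with $\partial F/\partial R>0$, again by
(iv).
\end{itemize}

\subsection{Equivalence of the frames}

These conclusions do not depend on the frame. Let
$\tilde g_{ab}=\Omega^2g_{ab}+\Xi\,\phi_a\phi_b$ be a regular Lorentzian metric,
with $\Omega$ and $\Xi$ stationary scalars. Then $\chi^a$ is a Killing field of
$\tilde g_{ab}$, and $\tilde\chi_a\equiv\tilde g_{ab}\chi^b=\Omega^2\chi_a$. The
horizon relation $\partial_a(\chi^b\chi_b)=-2\kappa\chi_a$ implies
$\partial_a(\chi^b\tilde\chi_b)=-2\kappa\tilde\chi_a$. Hence $\tilde\kappa=\kappa$,
as in the conformal case \cite{JK}. It is enough to verify our hypotheses in one
conformal or disformal frame.

\section{Exact solutions that violate the zeroth law}\label{sec:counter}

\subsection{The metric}

We now show that the restrictions on the Lagrangian and on the dimension cannot
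simply be dropped. Consider
\begin{equation}
ds^2=2\,dv\,dr+\big[Kr^2-2\kappa(x)\,r\big]dv^2+q_{AB}dx^Adx^B,\qquad K=\pm1,
\label{metric}
\end{equation}
where $q_{AB}$ is the unit sphere and $\kappa(x)$ is any smooth function on it. The
surface $r=0$ is a Killing horizon of $\chi=\partial_v$, with surface gravity
$\kappa(x)$, $k=-\partial_r$ and $\omega_A=b_{AB}=0$. For $K=1$ and constant
$\kappa$, this is the Nariai metric, which has $R_{ab}=g_{ab}$.

The metric belongs to the Kundt class, in which boost weight counting is known to
simplify higher-curvature field equations \cite{MP,KMPP}. The counting we need is
elementary. The coordinate components of any tensor polynomial in the curvature and
its derivatives are polynomials in $r$, $\kappa$ and the derivatives of $\kappa$.
The coordinate change $v'=v/s$, $r'=sr$ preserves the form \eqref{metric} and
replaces $\kappa$ by $s\kappa$. Hence a component with $m$ lower indices $v$ and $n$
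lower indices $r$ is homogeneous of degree $m-n$ in $(r,\kappa)$. In particular,
scalar invariants do not depend on $\kappa$:
\begin{equation}
R=2K+2,\qquad \GB=8K .\label{invariants}
\end{equation}

Let $E_{ab}$ be such a tensor that is symmetric, conserved and zero for $\kappa=0$.
Every monomial in it contains $\kappa$, so only $E_{vA}$ and $E_{vv}$ can be
non-zero. Moreover, $E_{vA}$ is linear in $\kappa$ and independent of $r$.
Conservation gives $\partial_rE_{vv}+D^AE_{vA}=0$. Therefore
\begin{equation}
E_{ab}=0\ \text{everywhere}\quad\Longleftrightarrow\quad
E_{vA}=0\ \text{ and }\ E_{vv}\big|_{r=0}=0 .\label{reduce}
\end{equation}
For $K=1$ the same reasoning applies to $S_{ab}\equiv R_{ab}-g_{ab}$. Together with
\eqref{curv}, it shows that the only non-zero components are
\begin{equation}
S_{vA}=-D_A\kappa,\qquad S_{vv}=r\Delta\kappa .\label{Scomp}
\end{equation}

\subsection{Cubic gravity in four dimensions}

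Take $K=1$ and
\begin{equation}
L=R-2+c_1R^{acbd}S_{ab}S_{cd}+c_2\,S^a{}_bS^b{}_cS^c{}_a .\label{cubic}
\end{equation}
The corrections are at least quadratic in $S_{ab}$. Hence every metric with
$R_{ab}=g_{ab}$ solves this theory, and \eqref{reduce} applies. Write
\begin{equation}
\Psi_{ab}=2c_1R_{acbd}S^{cd}+3c_2S_{ac}S^c{}_b
\end{equation}
for the derivative of the corrections with respect to $S^{ab}$.

Since $E_{vA}$ is exactly linear in $\kappa$, it can be read off from the equation
linearised about the product metric with $\kappa=0$. Using
$\delta S_{ab}=\delta R_{ab}-\delta g_{ab}$ and $S^a{}_a=0$, the linearised tensor
is
\begin{equation}
E_{ab}=S_{ab}+\tfrac12\Box\Psi_{ab}+R_{acbd}\Psi^{cd}-\na_{(a}\na^c\Psi_{b)c}
+\tfrac12g_{ab}\na^c\na^d\Psi_{cd}.
\end{equation}
At this order the only component of $\Psi_{ab}$ is $\Psi_{vv}=-2c_1r\Delta\kappa$.
Its divergence is the one-form $-2c_1\Delta\kappa\,dv$. Only the first and fourth
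terms have a $vA$ component, and
\begin{equation}
E_{vA}=-D_A(\kappa-c_1\Delta\kappa).\label{cubicvA}
\end{equation}

For $E_{vv}$ at $r=0$ we use the exact identity \eqref{master}, with
\begin{equation}
P_{abcd}=g_{a[c}g_{d]b}+\tfrac12\big(g_{a[c}\Psi_{d]b}-g_{b[c}\Psi_{d]a}\big)
+c_1S_{a[c}S_{d]b}.\label{cubicP}
\end{equation}
On the horizon, \eqref{Scomp} gives $S^{ab}=-k^ap^b-p^ak^b$. The components
$R_{\chi kAB}$ and $R_{\chi AkB}$ have degree zero, so they vanish as in the product
metric. Hence $\Psi_{\chi A}=0$ and $\Psi_{\chi\chi}=(3c_2-4c_1)|p|^2$, which gives
\begin{equation}
w_A=0,\qquad \Pi_{AB}=\tfrac14(3c_2-4c_1)|p|^2q_{AB}-\tfrac12c_1p_Ap_B .
\end{equation}
It follows that
\begin{equation}
E_{vv}\big|_{r=0}=\tfrac12(3c_2-4c_1)\Delta|D\kappa|^2
-c_1D_AD_B\big(D^A\kappa D^B\kappa\big).\label{cubicvv}
\end{equation}

Now let $\kappa=\kappa_0+\kappa_1z$, where $z=\cos\vartheta$ and $\vartheta$ is the
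polar angle. We have $D_AD_Bz=-zq_{AB}$ and $|Dz|^2=1-z^2$, and so
$D_B(D^AzD^Bz)=-\frac32D^Az^2$. Eqs.~\eqref{cubicvA} and \eqref{cubicvv} become
\begin{equation}
E_{vA}=-(1+2c_1)\kappa_1D_Az,\qquad
E_{vv}\big|_{r=0}=\tfrac12(7c_1-3c_2)\kappa_1^2\,\Delta z^2 .
\end{equation}
Both vanish for $c_1=-1/2$ and $c_2=-7/6$. The Wald entropy density is fixed by
$P_{\chi k\chi k}$, to which only the first term of \eqref{cubicP} contributes. We
have obtained the following.

\medskip\noindent\textbf{Result 3.} \emph{For all constants $\kappa_0$ and
$\kappa_1$, the metric}
\begin{equation}
ds^2=2\,dv\,dr+\big[r^2-2r(\kappa_0+\kappa_1\cos\vartheta)\big]dv^2
+d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2
\end{equation}
\emph{is an exact analytic vacuum solution of}
\begin{equation}
L=R-2-\tfrac12R^{acbd}S_{ab}S_{cd}-\tfrac76S^a{}_bS^b{}_cS^c{}_a,\qquad
S_{ab}=R_{ab}-g_{ab}.
\end{equation}
\emph{Its Killing horizon $r=0$ has round sections, Wald entropy $A/4$ and surface
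gravity $\kappa_0+\kappa_1\cos\vartheta$.}
\medskip

For $\kappa_0>|\kappa_1|>0$ the surface gravity is positive and not constant. No
other choice of Killing generator can repair this, because $R_{\chi A}\neq0$. There
is no conflict with \cite{BBDK,Davies}, since the couplings are of order one in
units of the horizon radius.

\subsection{Degenerate branches of quadratic theories}

Some condition on $\mu$ is necessary in Result 2. The theory $L=(R-4)^2$ is solved
by every metric with $R=4$. By \eqref{invariants}, this includes \eqref{metric} with
$K=1$ and any $\kappa(x)$. Here $\mu=\sigma=0$, and the entropy vanishes.

In higher dimensions a quadratic theory can fail even when the entropy is positive.
Consider the six-dimensional Einstein-Gauss-Bonnet Lagrangian
\begin{equation}
L={}^{(6)}\!R+2+\tfrac14\,{}^{(6)}\GB .\label{EGB}
\end{equation}
Take the product of a four-metric with a surface of constant Gaussian curvature
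$K'$. Then ${}^{(6)}\!R=R+2K'$ and ${}^{(6)}\GB=\GB+4K'R$. The field equations along
the two factors are
\begin{equation}
(1+K')(G_{ab}-g_{ab})=0,\qquad R+2+\tfrac14\GB=0 ,
\end{equation}
and the mixed components vanish identically. For $K'=-1$ the first equation is
empty. This is the degenerate compactification of Maeda and Dadhich \cite{MD}. By
\eqref{invariants}, the second equation is solved by \eqref{metric} with $K=-1$. The
horizon section has scalar curvature $R_\CS=2-2=0$, so its entropy
$\frac14\int(1+\frac12R_\CS)$ equals $A/4$.

\medskip\noindent\textbf{Result 4.} \emph{The product of \eqref{metric}, for $K=-1$,
with a closed surface of curvature $-1$ is a vacuum solution of \eqref{EGB}. Its
Killing horizon has compact sections and entropy $A/4$, and its surface gravity is
an arbitrary smooth function on the sphere.}
\medskip

Thus the degeneracy of the Lovelock horizon equation discussed in \cite{SB,GS26}
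does occur in regular solutions with $D_A\kappa\neq0$.

\section{Conclusion}

Exact proofs of the zeroth law were available for the Brans--Dicke type theories of
\cite{DBM}, for weakly coupled Horndeski theories \cite{Reall} and for the purely
metric models of \cite{GS26}. In four dimensions, Result 1 replaces these by a
single criterion for the action \eqref{action}. It settles the smooth case for the
theories \eqref{smoothclass}, which include dynamical Chern--Simons gravity. Result
2 removes the weak coupling assumption from Horndeski, DHOST and scalar-Gauss-Bonnet
gravity on analytic horizons. Results 3 and 4 answer the question of \cite{GS26}.
Diffeomorphism invariance, compact sections, analyticity and positive entropy
together do not imply the zeroth law, even in vacuum.

Several points remain open. We do not know whether analyticity can be removed from
Result 2. We have assumed a stationary scalar field, which excludes the linearly
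time-dependent profiles of shift-symmetric theories. A non-constant surface gravity
has been reported for numerical rotating black holes with scalar hair \cite{CG}, and
we have not analysed those solutions here. Finally, our counterexamples need tuned
couplings and are not asymptotically flat. It would be interesting to know whether
an asymptotically flat vacuum black hole of a purely metric theory can have a
non-uniform temperature.

\appendix

\section{Proof of the relation (\ref{master})}\label{appA}

Let $U_{abc}=\na^dP_{abcd}$. In each divergence below, the term containing $\na_k$
has two antisymmetric slots filled by $\chi$ and therefore vanishes. Frame
components of stationary tensors are constant along $\chi$. From \eqref{conn},
\begin{equation}
\begin{aligned}
(\na_\chi P)_{\chi B\chi k}&=-\kappa w_B-\Pi_{BC}\omega^C, &
(\na_CP)_{\chi B\chi D}&=(D_C-2\omega_C)\Pi_{BD},\\
(\na_\chi P)_{\chi k\chi k}&=-2\,\omega\cdot w, &
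(\na_CP)_{\chi k\chi D}&=(D_C-\omega_C)w_D-b_C{}^E\Pi_{ED}.
\end{aligned}
\end{equation}
Contracting with the inverse metric gives
\begin{equation}
U_{\chi B\chi}=\kappa w_B+(D^C-\omega^C)\Pi_{BC},\qquad
U_{\chi k\chi}=D\cdot w+\omega\cdot w-b^{AB}\Pi_{AB}.\label{Ucomp}
\end{equation}
In the same way,
$(\na_\chi U)_{\chi k\chi}=-\kappa U_{\chi k\chi}-\omega^BU_{\chi B\chi}$ and
$(\na_BU)_{\chi C\chi}=(D_B-2\omega_B)U_{\chi C\chi}$. Hence
\begin{equation}
\chi^a\chi^b\na^c\na^dP_{acbd}=\kappa U_{\chi k\chi}+(D^B-\omega^B)U_{\chi B\chi}.
\label{A3}
\end{equation}
By \eqref{curv}, the algebraic term of \eqref{EP} is
\begin{equation}
P_\chi{}^{cde}R_{\chi cde}=2\,w\cdot D\kappa
-2\Pi^{AB}\big(D_A\omega_B+\omega_A\omega_B-\kappa b_{AB}\big).\label{A4}
\end{equation}
Add twice \eqref{A3} to \eqref{A4}. The terms containing $b_{AB}$,
$\kappa\,\omega\cdot w$ and $\Pi^{AB}\omega_A\omega_B$ cancel. What is left is
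\begin{equation}
4D_A(\kappa w^A)+2D_AD_B\Pi^{AB}-4D_A(\Pi^{AB}\omega_B),
\end{equation}
which is \eqref{master}.

\section{The scalar terms in the relations (\ref{heat}) and (\ref{mixed})}
\label{appB}

Varying the inverse metrics in $I_n$ and $J_n$ gives
$\frac12Z_{(a}\phi_{b)}+Y^c{}_{(a}\phi_{b)c}$. Varying the connection in $\phi_{ab}$
gives $-\na_c(Y^c{}_{(a}\phi_{b)})+\frac12\na_c(Y_{ab}\phi^c)$. Together with the
variation of $R$, these add up to \eqref{Ephi}.

Since $\Phi\chi=\nu\chi$, the vectors $V_i=\Phi^i\na\phi$ are orthogonal to $\chi$
on $\HH$. We have
\begin{equation}
Z=2\sum_n\frac{\partial F}{\partial J_n}V_n,\qquad
Y=\sum_nn\frac{\partial F}{\partial I_n}\Phi^{n-1}
+\sum_n\frac{\partial F}{\partial J_n}\sum_{i+l=n-1}V_i\otimes V_l ,\label{ZY}
\end{equation}
and so $Z_\chi=Y_{\chi\chi}=Y_{\chi A}=0$ on $\HH$. For every vector $t$ tangent to
$\HH$, Eq.~\eqref{conn} then gives
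\begin{equation}
(\na_tY)_{\chi\chi}=(\na_tY)_{\chi A}=0,\qquad(\na_\chi Y)_{k\chi}=0 .
\label{Ytan}
\end{equation}
The same relations hold for $\Phi$. The vector $\phi^c$ is tangent to $\HH$, so the
last term of \eqref{Ephi} contributes to neither projection. By \eqref{scal},
neither does $\na_a\na_b\mu$.

It remains to find $\chi^a\na^cY_{ac}$, which by \eqref{Ytan} equals
$-(\na_kY)_{\chi\chi}$. Differentiate \eqref{ZY} and contract twice with $\chi$. The
only terms that survive are those in which $\na_k$ acts on a factor of $\Phi^{n-1}$.
Thus $(\na_kY)_{\chi\chi}=-2\beta(\na_k\Phi)_{\chi\chi}$. The Ricci identity gives
\begin{equation}
(\na_k\Phi)_{\chi\chi}=(\na_\chi\Phi)_{k\chi}+R_{k\chi\chi d}\,\phi^d
=-p\cdot D\phi .
\end{equation}
Therefore
\begin{equation}
E^{(\phi)}_{\chi\chi}=0,\qquad
E^{(\phi)}_{\chi A}=\big(\mu q_{AB}+\beta D_A\phi D_B\phi\big)p^B .\label{Bres}
\end{equation}

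We turn to the $G_5$ term. Varying $X$ inside $G_5$ produces a multiple of
$\phi_a\phi_b$, which contributes to neither projection. We may therefore treat
$G_5$ as a fixed stationary scalar and integrate by parts to get
$-G^{ab}\phi_a\na_bG_5$. For any stationary scalar $\tau$, up to a divergence,
\begin{equation}
G^{ab}\tau_a\tau_b=-\tfrac12\tau_a\tau^aR+(\Box\tau)^2-\tau_{ab}\tau^{ab}.
\end{equation}
Eq.~\eqref{Bres} applies to this Lagrangian, with $\tau$ in place of $\phi$,
$\mu=-\frac12|D\tau|^2$ and $\beta=1$. Take $\tau=G_5\pm\phi$ and subtract. This
gives
\begin{equation}
E^{(5)}_{\chi\chi}=0,\qquad
E^{(5)}_{\chi A}=\big(-D_{(A}G_5D_{B)}\phi+\tfrac12q_{AB}DG_5\cdot D\phi\big)p^B .
\end{equation}

\section{Proof of the relations (\ref{mixed}) and (\ref{pN})}\label{appC}

Only the last term of \eqref{Etot} is left. Let $(\tau,P)$ be one of $(f,H)$,
$(\sigma,C)$ and $(\theta,\sC)$, and let $U_{abc}=\na^dP_{abcd}$. The Leibniz rule
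gives
\begin{equation}
\EE_{ab}[2\tau P]=\tau\,\EE_{ab}[2P]+4\tau^c(U_{acb}+U_{bca})+4\tau^{cd}P_{acbd}.
\label{C1}
\end{equation}
For $P=H$ and $P=\sC$ we have $\EE_{ab}[2P]\simeq0$, because $\GB$ and $\PP$ are
locally total derivatives. In all three cases $\Pi_{AB}=0$, so \eqref{scal} gives
\begin{equation}
\tau^{cd}P_{\chi cAd}=-(\kappa\tau_k-\omega\cdot D\tau)w_A+P_{\chi BAC}D^BD^C\tau .
\end{equation}
By \eqref{Ucomp}, $U_{A\chi\chi}=-\kappa w_A$, and so
\begin{equation}
\tau^c(U_{\chi cA}+U_{Ac\chi})=D^B\tau\,(U_{\chi BA}+U_{AB\chi})+\kappa\tau_kw_A .
\end{equation}
The transverse derivative $\tau_k$ cancels in the sum:
\begin{equation}
\EE_{\chi A}[2\tau P]=\tau\,\EE_{\chi A}[2P]
+4\Big[D^B\tau\,(U_{\chi BA}+U_{AB\chi})+(\omega\cdot D\tau)w_A
+P_{\chi BAC}D^BD^C\tau\Big].\label{C4}
\end{equation}

For $(\sigma,C)$, this vanishes on any open subset of $\CS$ where $\sigma=0$. For
$(f,H)$ we have $U=0$, $w_A=0$ and $H_{\chi BAC}=q_{AB}p_C-q_{BC}p_A$. This gives
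the second term of \eqref{M}. The contribution of $(\theta,\sC)$ is by definition
$N_A$, which proves \eqref{mixed}.

To evaluate $N_A$, let $B_{abc}=\na^dC_{abcd}$. The Bianchi identity gives
$B_{abc}=\frac12(\na_b\hat R_{ac}-\na_a\hat R_{bc})$, where
$\hat R_{ab}=R_{ab}-Rg_{ab}/6$. From \eqref{conn} and \eqref{curv},
\begin{equation}
(\na_B\hat R)_{\chi A}=(D_B-\omega_B)p_A,\qquad
(\na_\chi\hat R)_{BA}=-\omega_Bp_A-\omega_Ap_B .
\end{equation}
Using these and \eqref{Ucomp}, we find
\begin{equation}
B_{\chi BA}=\tfrac12(D_Bp_A+\omega_Ap_B),\qquad
B_{\chi k\chi}=\tfrac12(D\cdot p+\omega\cdot p).
\end{equation}
The dual of a two-form $\alpha$ obeys
${}^*\alpha_{\chi A}=\epsilon_A{}^B\alpha_{\chi B}$ and
${}^*\alpha_{AB}=-\epsilon_{AB}\alpha_{\chi k}$. For $P=\sC$ this gives
$U_{\chi BA}=\epsilon_B{}^CB_{\chi CA}$, $U_{AB\chi}=-\epsilon_{AB}B_{\chi k\chi}$
and $w_A=\tilde p_A/2$. Since $\sC$ is traceless and $\CS$ is two-dimensional, we
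also have $P_{\chi BAC}=q_{AB}w_C-q_{BC}w_A$. Eq.~\eqref{C4} becomes
\begin{equation}
\begin{split}
N_A={}&2D^B\theta\,\big[\epsilon_B{}^C(D_Cp_A+\omega_Ap_C)
-\epsilon_{AB}(D\cdot p+\omega\cdot p)\big]\\
&+2(\omega\cdot D\theta-\Delta\theta)\,\tilde p_A+2\,\tilde p^BD_AD_B\theta .
\end{split}
\end{equation}
This vanishes if $\theta$ is constant on $\CS$. Now contract with $p^A$, and use
$p\cdot\tilde p=0$ and $D_Cp_A=D_Ap_C$. The first and last terms combine to
$2\,p\cdot Dj$. The others give $2j(D\cdot p+2\,\omega\cdot p)$. The sum is
\eqref{pN}.

\end{document}
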